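\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1\right\rvert}
\newcommand{\Glin}{G_{\mathrm{lin}}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\begin{document}

\title[Discrete maximum principles in arbitrary degree]{Discrete maximum principles for one-dimensional finite elements of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vejchodsk\'y and \v{S}ol\'in showed that the $hp$ finite element method for $-u''=f$ preserves positivity if each element of degree $p$ has relative length at most a certain number $H^*(p)$. Their computations for $p\le 100$ led to the conjecture that $H^*(p)\ge 9/10$ for all $p$.

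We prove this conjecture and show that $1-H^*(p)\sim 3(16\pi p)^{-2/3}$. The conjecture amounts to a lower estimate of a polynomial kernel by a kernel of rank one, and a product formula reduces this estimate to one variable. We also prove that the weak discrete maximum principle of \v{S}ol\'in and Vejchodsk\'y holds for all degrees and all meshes. For diffusion--reaction equations we obtain a discrete maximum principle under an explicit mesh condition that does not involve the degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Discrete maximum principles}

If $c\ge0$ and $f\ge 0$, then the solution of
\begin{equation}\label{eq:bvp}
-u''+cu=f \quad\text{in } (0,1),\qquad u(0)=u(1)=0,
\end{equation}
is non-negative. A Galerkin method is said to satisfy the \emph{discrete maximum principle} if its solutions share this property. For piecewise linear elements the principle is well understood, also in several dimensions, because on suitable meshes the stiffness matrix is an M-matrix; see \cite{CR} and the survey \cite{BJK}.

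For elements of higher degree the M-matrix structure is lost, and positivity may be lost with it \cite{HM}. Even for \eqref{eq:bvp} with $c=0$, a single cubic element can turn a non-negative load into a solution that changes sign.

\subsection*{Fixed vs.\ arbitrary degree}

Vejchodsk\'y and \v{S}ol\'in \cite{VS} discovered that, for $c=0$, such failures are caused by long elements. They attached a critical length $H^*(p)$ to each degree $p$ and proved the discrete maximum principle for meshes in which no element exceeds its critical length.

The number $H^*(p)$ is the minimum of a polynomial in two variables whose degree grows with $p$. It was computed in \cite{VS} for $p\le100$, and all these values lie in $[9/10,1]$. The resulting conjecture is that
\begin{equation}\label{eq:conjecture}
H^*(p)\ge \tfrac9{10}\qquad\text{for every } p\ge1 .
\end{equation}
To our knowledge it has remained unproved. In this paper we prove \eqref{eq:conjecture}, and we remove the restriction to finitely many degrees from two related results.

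\subsection*{Main notation}

Let $P_k$ be the Legendre polynomial of degree $k$, normalized by $P_k(1)=1$. For $s,t\in[0,1]$ we put
\[
L_k(s):=P_k(1-2s),\qquad \ell_k(s):=\int_0^sL_k(\sigma)\dx\sigma,\qquad d(s):=s(1-s).
\]
A \emph{bubble} of degree $p$ is a polynomial of degree at most $p$ that vanishes at $0$ and $1$. The functions $\sqrt{2k+1}\,\ell_k$, $1\le k\le p-1$, form a basis of these bubbles which is orthonormal for $\int_0^1u'v'$. We define
\begin{equation}\label{eq:def-H}
B_p(s,t):=\sum_{k=1}^{p-1}(2k+1)\ell_k(s)\ell_k(t),
\qquad
H^*(p):=1+\inf_{0<s,t\le1}\frac{B_p(s,t)}{st}.
\end{equation}
Up to the choice of the reference interval, $H^*(p)$ is the quantity $H^*_{\mathrm{rel}}(p)$ of \cite{VS}. The number $\eps_p:=1-H^*(p)$ is non-negative, as $B_p(1,t)=0$. It is the best constant in the rank-one estimate $B_p(s,t)\ge-\eps_p\,st$.

\subsection*{Major assumptions}

The discretization is described by the following data.

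\begin{setting}\label{sett}
Let $0=x_0<\dots<x_N=1$. Each element $K=[x_{i-1},x_i]$ has length $h_K$ and carries a degree $p_K\ge1$, and $h:=\max_Kh_K$. Let $V$ be the space of continuous real functions on $[0,1]$ that vanish at $0$ and $1$ and are polynomials of degree at most $p_K$ on each $K$.

Let $0\le c\in L^\infty(0,1)$. For $f\in L^2(0,1)$ we denote by $u_V\in V$ the solution of
\[
\mathfrak a(u_V,v):=\int_0^1\big(u_V'v'+c\,u_Vv\big)\dx x=\int_0^1fv\dx x\qquad\text{for all }v\in V.
\]
\end{setting}

For an interval other than $(0,1)$ one rescales, so that $h_K$ becomes a relative length.

\subsection*{Main results}

Our first theorem settles \eqref{eq:conjecture}.

\begin{theorem}\label{thm:main}
The following assertions hold.
\begin{enumerate}[\upshape (a)]
\item \emph{Critical lengths:} For every $p\ge1$ we have $H^*(p)\ge 9/10$, with equality only for $p=3$. Moreover, $H^*(p)\ge1-(4p)^{-2/3}$ and
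\[
\lim_{p\to\infty}p^{2/3}\big(1-H^*(p)\big)=3(16\pi)^{-2/3}.
\]
\item \emph{Discrete maximum principle:} In Setting~\ref{sett}, let $c=0$ and $h\le9/10$. Then $f\ge0$ implies $u_V\ge0$, for every choice of the degrees.
\end{enumerate}
\end{theorem}

The condition on the mesh can be dropped if the load is resolved by the discretization.

\begin{theorem}\label{thm:weak}
In Setting~\ref{sett}, let $c=0$. If $f\ge0$ is a polynomial of degree at most $p_K$ on each element $K$, then $u_V\ge0$.
\end{theorem}

The solution $u_V$ does not change if a general load is replaced by its $L^2$-projection onto the piecewise polynomials of degrees $p_K$, either continuous or discontinuous. So $u_V\ge 0$ whenever this projection is non-negative. This is the \emph{weak discrete maximum principle} of \cite{SV}.

The third theorem admits a reaction term.

\begin{theorem}\label{thm:reaction}
In Setting~\ref{sett}, let $h\le1/2$ and $h^2\norm{c}_\infty\le1/4$. Then $f\ge0$ implies $u_V\ge0$, for every choice of the degrees.
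\end{theorem}

Sections~\ref{sec:green} and~\ref{sec:product} reduce Theorem~\ref{thm:main} to an inequality for Legendre polynomials, which is established in Section~\ref{sec:legendre}. Theorems~\ref{thm:weak} and~\ref{thm:reaction} are proved in Sections~\ref{sec:weak} and~\ref{sec:reaction}. Section~\ref{sec:applications} contains some consequences.

\subsection*{A strong version of the principle}

If $c=0$ and $h<9/10$, our proof gives the estimate of Hopf type
\begin{equation}\label{eq:strong}
u_V(x)\ge(1-h)\big(\tfrac9{10}-h\big)\,d(x)\int_0^1d(y)f(y)\dx y\qquad\text{for all } f\ge0 .
\end{equation}
Again, the constant is independent of the degrees.

\subsection*{Related literature}

The splitting of the discrete Green's function and the criterion $h_K\le H^*(p_K)$ are due to Vejchodsk\'y and \v{S}ol\'in \cite{VS}. We include short proofs in Section~\ref{sec:green}. In \cite{SV} the weak principle was reduced to the existence of certain quadrature rules, which were constructed numerically for low degrees. For a constant reaction coefficient, Vejchodsk\'y \cite{V} gave sufficient mesh conditions whose constants are computed degree by degree. What is new in our three theorems is that they cover all degrees.

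The product formula in Proposition~\ref{prop:product} is the limiting case $(\alpha,\beta)=(1,-1)$ of Gasper's positive product formula for Jacobi polynomials \cite{G}. As this case lies outside the usual range $\beta>-1$, we derive it directly from Gegenbauer's formula. In Section~\ref{sec:reaction} we use a technique of Arora and Gl\"uck \cite[Sections~2 and~4]{AG}: the remainder of a finite resolvent expansion has a smoothing factor on either side, and is therefore bounded above and below by multiples of one operator of rank one.

\subsection*{Notes on the mesh conditions}

The constant $9/10$ in Theorem~\ref{thm:main}(b) is optimal, by Proposition~\ref{prop:criterion}(b) with $p_K=3$. We make no such claim for the constants in Theorem~\ref{thm:reaction}, although a bound on $h^2\norm c_\infty$ is needed already for linear elements. All our results concern one space dimension.

\section{The discrete Green's function and rank-one estimates}\label{sec:green}

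In Setting~\ref{sett}, choose an $\mathfrak a$-orthonormal basis $(e_j)$ of $V$. The \emph{discrete Green's function} $G_V(x,y):=\sum_je_j(x)e_j(y)$ satisfies
\[
u_V(x)=\int_0^1G_V(x,y)f(y)\dx y .
\]
Hence it does not depend on the basis, and the discrete maximum principle is equivalent to $G_V\ge0$.

In this section we let $c=0$. The Green's function of \eqref{eq:bvp} is then $G(x,y)=\min\{x,y\}-xy$. Let $\Glin$ be its piecewise bilinear interpolant at the points $(x_i,x_j)$. We write an element as $K=[a_K,1-b_K]$, so that $a_K+b_K=1-h_K$. On $K\times K$ we use the coordinates $x=a_K+h_Ks$ and $y=a_K+h_Kt$.

\begin{lemma}\label{lem:splitting}
If $x$ and $y$ do not lie in a common element, then $G_V(x,y)=\Glin(x,y)\ge0$. On $K\times K$ we have $G_V(x,y)=\Glin(x,y)+h_KB_{p_K}(s,t)$ and
\begin{equation}\label{eq:glin}
\Glin(x,y)=a_Kb_K+h_K\big[a_K(1-s)(1-t)+b_K\,st\big].
\end{equation}
\end{lemma}

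\begin{proof}
The space $V$ is the $\mathfrak a$-orthogonal sum of its piecewise linear functions and of the bubbles on the individual elements. Since $G(\,\cdot\,,x_j)$ is piecewise linear, the Green's function of the first summand agrees with $G$ at the points $(x_i,x_j)$. So it equals $\Glin$.

The bubbles on $K$ have the orthonormal basis $\sqrt{h_K(2k+1)}\,\ell_k(s)$, $1\le k<p_K$, and thus contribute $h_KB_{p_K}$. Finally, both sides of \eqref{eq:glin} are bilinear and agree at the corners of $K\times K$.
\end{proof}

\begin{proposition}\label{prop:criterion}
In Setting~\ref{sett}, let $c=0$.
\begin{enumerate}[\upshape (a)]
\item If $h_K\le H^*(p_K)$ for all $K$, then $G_V\ge0$.
\item If $G_V\ge0$, then $h_K\le H^*(p_K)$ for each element $K$ that contains $0$ or $1$.
\item If $\eps_{p_K}\le\eps<1-h$ for all $K$, then $G_V(x,y)\ge(1-h)(1-h-\eps)\,d(x)d(y)$.
\end{enumerate}
\end{proposition}

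\begin{proof}
(a) and (b): If $a_K=0$, then $G_V=h_K[(1-h_K)st+B_{p_K}(s,t)]$ on $K\times K$. This is non-negative if and only if $h_K\le H^*(p_K)$. As $B_p(1-s,1-t)=B_p(s,t)$, the same holds if $b_K=0$. This proves (b), and also (a) for $N=1$.

Let $N\ge2$. By the same symmetry, $B_p$ dominates both $-\eps_p\,st$ and $-\eps_p(1-s)(1-t)$. We average these estimates with the weights $b_K/(1-h_K)$ and $a_K/(1-h_K)$ and use \eqref{eq:glin}. This yields
\begin{equation}\label{eq:comparison}
G_V\ge\Big(1-\frac{\eps_{p_K}}{1-h_K}\Big)\Glin\qquad\text{on }K\times K,
\end{equation}
and (a) follows.

(c) Let $\tilde d$ be the piecewise linear interpolant of $d$. From $G(x,y)\ge d(x)d(y)$ we get $\Glin(x,y)\ge\tilde d(x)\tilde d(y)$. On $K$ we have $d(x)-\tilde d(x)=h_K^2s(1-s)$ and
\[
\tilde d(x)=a_K(1-a_K)(1-s)+b_K(1-b_K)s\ge h_K(1-h_K)s(1-s).
\]
Hence $\tilde d\ge(1-h)d$, and the claim follows from \eqref{eq:comparison} and Lemma~\ref{lem:splitting}.
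\end{proof}

\section{A product formula}\label{sec:product}

We now show that the infimum in \eqref{eq:def-H} can be found on the edge $t=0$. For $k\ge1$ let $R_k(s):=P_k'(1-2s)/P_k'(1)$. These are the Gegenbauer polynomials of index $3/2$, moved to $[0,1]$. Thus $R_k$ has degree $k-1$, we have $\modulus{R_k}\le R_k(0)=1$, and the $R_k$ are orthogonal for the weight $d$. Legendre's differential equation and the identity $(2k+1)P_k=P_{k+1}'-P_{k-1}'$ give
\begin{equation}\label{eq:ell}
\ell_k=d\,R_k=\frac{L_{k-1}-L_{k+1}}{2(2k+1)}\qquad(k\ge1).
\end{equation}

For $s,t\in[0,1]$ put $y:=\sqrt{(1-s)(1-t)}$ and $z:=\sqrt{st}$. Let $\nu_{s,t}$ be the image of the probability measure $\frac2\pi\sin^2\vartheta\dx\vartheta$ on $[0,\pi]$ under the map $\vartheta\mapsto\sigma\in[0,1]$ given by
\[
1-\sigma=y^2+z^2+2yz\cos\vartheta .
\]
In these variables Gegenbauer's product formula \cite[(18.17.5)]{DLMF} reads
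\begin{equation}\label{eq:gegenbauer}
R_k(s)R_k(t)=\int R_k\dx\nu_{s,t}\qquad(k\ge1).
\end{equation}

\begin{proposition}\label{prop:product}
Let $\varphi_k(s):=(1-s)R_k(s)$. For $s,t\in(0,1)$ there is a probability measure $m_{s,t}$ on $[0,1]$ such that $\varphi_k(s)\varphi_k(t)=\int\varphi_k\dx m_{s,t}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
The measure $\nu_{s,t}$ has no atoms. By \eqref{eq:gegenbauer}, the positive measure $y^2(1-\sigma)^{-1}\dx\nu_{s,t}(\sigma)$ satisfies the required identities. Its mass is
\[
\frac2\pi\int_0^\pi\frac{y^2\sin^2\vartheta}{y^2+z^2+2yz\cos\vartheta}\dx\vartheta=\frac{y^2}{\max\{y,z\}^2}\le1 .
\]
For $y\ne z$ the integral is evaluated with the expansion
\[
\frac1{1+2w\cos\vartheta+w^2}=\sum_{n\ge0}(-w)^n\,\frac{\sin(n+1)\vartheta}{\sin\vartheta}\qquad(0\le w<1),
\]
and for $y=z$ the integrand is $(1-\cos\vartheta)/2$. We put the missing mass at $\sigma=1$, where all $\varphi_k$ vanish.
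\end{proof}

Define
\[
A_p:=\tfrac12(L_{p-1}+L_p),\qquad F_p:=1+\sum_{k=1}^{p-1}(2k+1)\varphi_k .
\]
By \eqref{eq:ell} and telescoping,
\begin{equation}\label{eq:telescope}
\sum_{k=1}^{p-1}(2k+1)\ell_k(s)=1-s-A_p(s),\qquad\text{so}\qquad F_p(s)=\frac{1-A_p(s)}{s}.
\end{equation}

\begin{corollary}\label{cor:one-variable}
For every $p\ge1$ we have $H^*(p)=\min_{[0,1]}F_p$.
\end{corollary}

\begin{proof}
For $s,t\in(0,1)$, Proposition~\ref{prop:product} gives
\[
1+\frac{B_p(s,t)}{st}=1+\sum_{k=1}^{p-1}(2k+1)\varphi_k(s)\varphi_k(t)=\int F_p\dx m_{s,t}\ge\min F_p .
\]
The middle expression is continuous on $[0,1]^2$ and equals $F_p(s)$ for $t=0$.
\end{proof}

\section{Estimating the critical lengths}\label{sec:legendre}

It remains to bound $A_p$ from above. In this section we write
\[
s=\sin^2\tfrac\theta2,\qquad r:=1-s=\cos^2\tfrac\theta2,\qquad \tau:=(r/s)^{1/4}=\big(\cot\tfrac\theta2\big)^{1/2}
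\]
with $0<\theta<\pi$. Then $L_k(s)=P_k(\cos\theta)$, and \eqref{eq:telescope} becomes
\begin{equation}\label{eq:deficit}
1-F_p(s)=\frac{A_p(s)-r}{s}=(1+\tau^4)A_p(s)-\tau^4 .
\end{equation}
We also use the classical representation by a Jacobi polynomial \cite[Chapter~IV]{S},
\begin{equation}\label{eq:jacobi}
A_p(s)=r\,P^{(0,1)}_{p-1}(\cos\theta)=(-1)^{p-1}p\,r\;{}_2F_1(1-p,\,p+1;\,2;\,r).
\end{equation}

\begin{lemma}\label{lem:laplace}
If $p\ge3$ and $r\ge1/3$, then $F_p(s)\ge1$.
\end{lemma}

\begin{proof}
Laplace's integral \cite[Section~4.8]{S} states that $P_k(\cos\theta)=\frac1\pi\int_0^\pi\zeta^k\dx\phi$, where $\zeta=\cos\theta+i\sin\theta\cos\phi$. We have $\modulus\zeta^2=1-4rs\sin^2\phi$ and $\modulus{1+\zeta}^2\le4r$. Hence
\[
A_p(s)\le\frac1\pi\int_0^\pi\modulus\zeta^{p-1}\frac{\modulus{1+\zeta}}2\dx\phi\le\frac{\sqrt r}\pi\int_0^\pi\modulus\zeta^2\dx\phi=\sqrt r\,(1-2rs).
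\]
As $2r(1+\sqrt r)\ge1$ for $r\ge1/3$, we get $2rs\ge s/(1+\sqrt r)=1-\sqrt r$. So $A_p(s)\le r$, and \eqref{eq:deficit} gives the claim.
\end{proof}

For small $r$ the two Legendre polynomials in $A_p$ nearly cancel. The next estimate retains this cancellation.

\begin{lemma}\label{lem:mehler}
For all $p\ge1$ and $0<\theta<\pi$ we have $\modulus{A_p(s)}\le\sqrt{2/(3p)}\;\tau$.
\end{lemma}

\begin{proof}
The Dirichlet--Mehler formula \cite[Section~4.8]{S} is
\[
P_k(\cos\theta)=\frac2\pi\int_\theta^\pi\frac{\sin(k+\frac12)\phi}{\sqrt{2(\cos\theta-\cos\phi)}}\dx\phi .
\]
We average it over $k=p-1$ and $k=p$ and substitute $\phi=\theta+v$. With $\delta:=\pi-\theta$ this gives
\[
A_p(s)=\frac1\pi\int_0^\delta\frac{\sin p(\theta+v)}{\sqrt v}\,g(v)\dx v,
\qquad
g(v):=\Bigg(\frac{v\,\sin^2\frac{\delta-v}2}{\sin(\delta-\frac v2)\,\sin\frac v2}\Bigg)^{1/2}.
\]
Here $g(0+)=\tau$ and $g(\delta)=0$. Moreover, $g$ is decreasing. Indeed, since the cotangent decreases on $(0,\pi)$,
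\begin{align*}
(\log g^2)'(v)&=\frac1v-\cot\frac{\delta-v}2+\frac12\cot\Big(\delta-\frac v2\Big)-\frac12\cot\frac v2\\
&\le\frac1v-\frac12\cot\frac{\pi-v}2-\frac12\cot\frac v2=\frac1v-\frac1{\sin v}\le0 .
\end{align*}
An integration by parts therefore yields
\[
\modulus{A_p(s)}\le\frac{\Gamma\,\tau}{\pi\sqrt p},\qquad\text{where }\Gamma:=\sup_{b>0}\modulus{\int_0^b\frac{e^{iv}}{\sqrt v}\dx v}.
\]

The integral over $(0,b)$ has modulus at most $2\sqrt b$. It also has modulus at most $\sqrt\pi+1/\sqrt b$, because the integral over $(0,\infty)$ has modulus $\sqrt\pi$ and
\[
\int_b^\infty\frac{e^{iv}}{\sqrt v}\dx v=ie^{ib}\int_0^\infty\frac{e^{-w}}{\sqrt{b+iw}}\dx w .
\]
We use the first bound for $\sqrt b\le1.28$ and the second one otherwise. This shows $\Gamma\le2.56<\pi\sqrt{2/3}$.
\end{proof}

\begin{proposition}\label{prop:large}
If $p\ge8$, then $\eps_p\le(4p)^{-2/3}<1/10$.
\end{proposition}

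\begin{proof}
By Corollary~\ref{cor:one-variable} and Lemma~\ref{lem:laplace} it suffices to estimate $1-F_p$ for $0<r\le1/3$, that is, for $\tau^4\le1/2$. Put $\eta:=\sqrt{2/(3p)}$. Then $(\eta\tau)^2\le1/(12\sqrt2)<1/16$. So \eqref{eq:deficit} and Lemma~\ref{lem:mehler} give
\begin{equation}\label{eq:quartic}
1-F_p(s)\le\eta\tau-(1-\eta\tau)\tau^4\le\eta\tau-\tfrac34\tau^4 .
\end{equation}
The right-hand side is largest for $\tau^3=\eta/3$, where it equals $(4p)^{-2/3}$. This is less than $1/10$ since $(4p)^2\ge1024>10^3$.
\end{proof}

The remaining degrees are covered by polynomial identities.

\begin{proposition}\label{prop:small}
We have $\eps_1=\eps_2=\eps_4=\eps_6=0$, $\eps_3=1/10$, $\eps_5\le4/49$ and $\eps_7\le9/100$.
\end{proposition}

\begin{proof}
Clearly $F_1=1$. From \eqref{eq:deficit} and \eqref{eq:jacobi} we obtain
\begin{align*}
F_2-1&=3r,\\
F_3-1&=-2r+10r^2=10\big(r-\tfrac1{10}\big)^2-\tfrac1{10},\\
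F_4-1&=5r(1-5r+7r^2),\\
F_5-1&=-4r+56r^2-154r^3+126r^4\\
&=\big(\tfrac27-7r+11r^2\big)^2+\tfrac57r^2+5r^4-\tfrac4{49},\\
F_6-1&=7r(1-14r+66r^2-114r^3+66r^4)\\
&=7r\big[(1-7r+8r^2)^2+r^2(1-2r+2r^2)\big],\\
F_7-1&=-6r+162r^2-1098r^3+3102r^4-3828r^5+1716r^6\\
&=\big(\tfrac3{10}-10r+41r^2-37r^3\big)^2+9r^2(2-7r+6r^2)^2\\
&\qquad+\tfrac15r^2(7-19r+15r^2)+r^4(21-38r+23r^2)-\tfrac9{100}.
\end{align*}
The quadratics $1-5r+7r^2$, $1-2r+2r^2$, $7-19r+15r^2$ and $21-38r+23r^2$ have negative discriminants and are thus positive. Now apply Corollary~\ref{cor:one-variable}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of \eqref{eq:strong}]
The inequalities in (a) and the case of equality follow from Propositions~\ref{prop:large} and~\ref{prop:small}; note that $(4p)^{-2/3}>1/10$ for $p\le7$. Proposition~\ref{prop:criterion} then gives (b) and \eqref{eq:strong}.

To compute the limit we use Darboux's formula \cite[Theorem~8.21.13]{S}. By \eqref{eq:jacobi} it states that
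\[
A_p(s)=\frac{\tau}{\sqrt{\pi(p-1)}}\Big[\cos\big(p\theta-\tfrac\pi4\big)+O\Big(\frac1{p\sin\theta}\Big)\Big],
\]
uniformly for $1/p\le\theta\le\pi-1/p$. Write $\tau=\lambda p^{-1/6}$. If $\lambda$ stays in a compact subset of $(0,\infty)$, then $\pi-\theta\sim2\lambda^2p^{-1/3}$, and \eqref{eq:deficit} yields uniformly
\[
p^{2/3}\big(1-F_p(s)\big)=\pi^{-1/2}\lambda\cos\big(p\theta-\tfrac\pi4\big)-\lambda^4+o(1).
\]
As $\lambda$ runs through any fixed interval, $p\theta$ varies by an amount of order $p^{2/3}$. So for large $p$ the cosine takes the value $1$ there.

Small and large $\lambda$ do not contribute to the maximum. Indeed, by Lemma~\ref{lem:laplace} and \eqref{eq:quartic}, the left-hand side is at most $\max\{0,\lambda-\frac34\lambda^4\}$ for all $\lambda>0$ and $p\ge8$. Hence
\[
p^{2/3}\eps_p\to\max_{\lambda>0}\big(\pi^{-1/2}\lambda-\lambda^4\big)=3(16\pi)^{-2/3}.\qedhere
\]
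\end{proof}

\section{Positivity for polynomial loads}\label{sec:weak}

The kernel $B_p$ can change sign, but we will see that non-negative polynomials of degree $p$ do not detect this. The product formula again reduces the problem to an end point, where the following inequality is needed.

\begin{lemma}\label{lem:endpoint}
Let $p\ge3$, and let $f$ be a polynomial of degree at most $p$ with $f\ge0$ on $[0,1]$. Then $\int_0^1\big(1-t-A_p(t)\big)f(t)\dx t\ge0$.
\end{lemma}

\begin{proof}
We regard all functions as polynomials in $r=1-t$. Thus $A_p=\frac12(P_{p-1}+P_p)(2r-1)$, and we must show $\int_0^1A_pf\dx r\le\int_0^1rf\dx r$.

The integral $\int_0^1P_n(2r-1)r^j\dx r$ vanishes for $j<n$ and equals $j!^2/((j-n)!\,(j+n+1)!)$ for $j\ge n$. For $f=f_pr^p+f_{p-1}r^{p-1}+\dots$ this gives
\begin{equation}\label{eq:moments}
\int_0^1A_pf\dx r=M\Big(f_{p-1}+\frac{p(p+1)}{2p+1}f_p\Big),\qquad M:=\frac1{p\binom{2p}p}.
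\end{equation}

\emph{Step 1: Reduction to a quadratic form in two variables.}
By the theorem of Luk\'acs \cite[Theorem~1.21.1]{S}, $f$ is a sum of polynomials $r^{\alpha-1}(1-r)^\beta g^2$, where $g$ is real and
\[
\alpha\in\{1,2\},\qquad\beta\in\{0,1\},\qquad\deg g\le m,\qquad 2m+\alpha+\beta=p+1 .
\]
So let $f$ have this form. Note that $m\ge1$, as $p\ge3$.

Let $\pi_j$ be the monic orthogonal polynomials for the weight $r^\alpha(1-r)^\beta$ on $[0,1]$, and let $n_j$ be their squared norms. By \cite[Chapter~IV]{S},
\[
\pi_j=r^j-\frac{j(j+\alpha)}{2j+\alpha+\beta}\,r^{j-1}+\dots,\qquad
n_j=\frac{j!\,(j+\alpha)!\,(j+\beta)!\,(j+\alpha+\beta)!}{(2j+\alpha+\beta)!\,(2j+\alpha+\beta+1)!}.
\]
Write $g=\xi\pi_m+\zeta\pi_{m-1}+\dots$. Then $\int_0^1rf\dx r\ge n_m\xi^2+n_{m-1}\zeta^2$. On the other hand, \eqref{eq:moments} gives $\int_0^1A_pf\dx r=(-1)^\beta M(2\xi\zeta+\gamma\xi^2)$, where
\[
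\gamma:=\frac{p(p+1)}{2p+1}-\frac{2m(m+\alpha)}{p+1}-\beta=-\frac{p+1}{2(2p+1)}+\frac{\alpha^2-\beta^2}{2(p+1)} .
\]
Put $X:=M/n_m$. After minimizing over $\zeta$, we are left with proving
\begin{equation}\label{eq:two-by-two}
(-1)^\beta\gamma X+\frac{n_m}{n_{m-1}}X^2\le1 .
\end{equation}

\emph{Step 2: The coefficients in \eqref{eq:two-by-two}.}
If $\beta=1$, then $-\gamma\le\frac{p+1}{2(2p+1)}\le\frac27$. If $\beta=0$, then $\gamma\le-\frac14+\frac2{p+1}\le\frac14$. Moreover,
\[
\frac{n_m}{n_{m-1}}=\frac{\big((p+1)^2-(\alpha+\beta)^2\big)\big((p+1)^2-(\alpha-\beta)^2\big)}{16\,p(p+2)(p+1)^2}\le\frac1{16}.
\]
Since $\frac27\cdot\frac94+\frac1{16}\big(\frac94\big)^2<1$, it suffices to show that $X\le9/4$.

\emph{Step 3: The estimate for $X$.}
The formulas for $M$ and $n_m$ give
\[
X=\frac{(p+2)\binom{p+1}m\binom{p+1}{m+\alpha}}{p\binom{2p}p}
\le X_p:=\frac{(p+2)\,C_{p+1}^2}{p\,C_{2p}},\qquad\text{where } C_n:=\binom n{\lfloor n/2\rfloor}.
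\]
For $p=3$ we have $m=1$ and $(\alpha,\beta)\in\{(1,1),(2,0)\}$, so $X\in\{2,4/3\}$. Next, $X_4=15/7$ and $X_5=20/9$ are less than $9/4$.

The quotient $C_{n+2}/C_n$ equals $4\frac{n+1}{n+2}$ for even $n$ and $4\frac{n+2}{n+3}$ for odd $n$. Therefore
\[
\frac{X_{p+2}}{X_p}\le\frac{4p(p+1)}{(2p+1)(2p+3)}\cdot\frac{(p+3)^2}{(p+2)(p+4)}
\le\frac{2p+1}{2p+3}\Big(1+\frac1{(p+2)(p+4)}\Big)<1 .
\]
Thus $X_p\le9/4$ for all $p\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:splitting} it is enough to show $\int_0^1B_p(s,t)f(t)\dx t\ge0$ for each $s\in[0,1]$ and each polynomial $f\ge0$ on $[0,1]$ of degree at most $p$. This is clear for $p\le2$, since then $B_p\ge0$.

Let $p\ge3$ and expand $f=\sum_{k=1}^{p+1}\hat f_kR_k$. By \eqref{eq:gegenbauer}, the polynomial
\[
f^{s}(t):=\sum_{k=1}^{p+1}\hat f_kR_k(s)R_k(t)=\int f\dx\nu_{s,t}
\]
is non-negative on $[0,1]$, and its degree is at most $p$. The orthogonality of the $R_k$, together with \eqref{eq:ell} and \eqref{eq:telescope}, gives
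\begin{align*}
\int_0^1B_p(s,t)f(t)\dx t&=d(s)\sum_{k=1}^{p-1}(2k+1)\hat f_kR_k(s)\int_0^1\ell_k(t)R_k(t)\dx t\\
&=d(s)\int_0^1\big(1-t-A_p(t)\big)f^s(t)\dx t .
\end{align*}
The last integral is non-negative by Lemma~\ref{lem:endpoint}.
\end{proof}

\section{Perturbation by a reaction term}\label{sec:reaction}

In this section $\norm{\,\cdot\,}_2$ and $\langle\,\cdot\,,\cdot\,\rangle$ refer to $L^2(0,1)$. We first prove a smoothing estimate that is uniform in the degree.

\begin{lemma}\label{lem:smoothing}
For all $p\ge1$ and $s\in[0,1]$ we have $\norm{B_p(s,\cdot\,)}_2^2\le\frac12d(s)^2$.
\end{lemma}

\begin{proof}
We may assume $p\ge2$. If $w$ is a polynomial of degree at most $p-2$, the solution of $-u''=w$ with $u(0)=u(1)=0$ is a bubble of degree $p$. So it coincides with its Galerkin approximation. Hence $B_p(s,\cdot\,)$ and $G(s,\cdot\,)$ have the same coefficients with respect to $L_0,\dots,L_{p-2}$.

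By \eqref{eq:ell}, the coefficients of $L_{p-1}$ and $L_p$ in $B_p(s,\cdot\,)$ have modulus at most $d(s)/2$. As $\norm{G(s,\cdot\,)}_2^2=d(s)^2/3$ and $\norm{L_k}_2^2=1/(2k+1)$, we conclude that
\[
\norm{B_p(s,\cdot\,)}_2^2\le\Big(\frac13+\frac1{4(2p-1)}+\frac1{4(2p+1)}\Big)d(s)^2\le\frac7{15}\,d(s)^2.\qedhere
\]
\end{proof}

Now let $0\le q\le1/4$ be measurable on $(0,1)$ and put $\mathfrak b(u,v):=\int_0^1(u'v'+quv)$. Let $B_p^q$ be the Green's function of $\mathfrak b$ on the bubbles of degree $p$. Put $\lambda_0(s):=1-s$ and $\lambda_1(s):=s$. For $j\in\{0,1\}$ let $\psi_j$ be the polynomial of degree at most $p$ that has the boundary values of $\lambda_j$ and is $\mathfrak b$-orthogonal to all these bubbles.

\begin{proposition}\label{prop:perturbed}
Let $\omega:=1-1/(4\sqrt6)$. For all $p\ge1$ we have
\[
B^q_p(s,t)\ge-\tfrac9{40}\,st,\qquad\psi_j\ge\omega\lambda_j,\qquad\mathfrak b(\psi_0,\psi_1)<0 .
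\]
\end{proposition}

\begin{proof}
Let $B$ be the positive semidefinite operator on $L^2(0,1)$ with kernel $B_p$, and put
\[
T:=\sqrt q\,\big(1+\sqrt q\,B\sqrt q\big)^{-1}\sqrt q .
\]
Then $\norm T\le1/4$ and $q-qBT=T$.

The Galerkin solution for $\mathfrak b$ with load $f$ is characterized by $w=B(f-qw)$. The function $w:=Bf-BTBf$ satisfies $qw=TBf$ and hence solves this equation. So $B_p^q$ is the kernel of $B-BTB$, and Lemma~\ref{lem:smoothing} bounds the remainder by a kernel of rank one:
\[
\modulus{B_p^q(s,t)-B_p(s,t)}=\modulus{\langle TB_p(t,\cdot\,),B_p(s,\cdot\,)\rangle}\le\tfrac18d(s)d(t)\le\tfrac18st .
\]
Since $B_p(s,t)\ge-\frac1{10}st$ by Theorem~\ref{thm:main}, the first inequality follows.

Similarly, $q(\lambda_j-BT\lambda_j)=T\lambda_j$. This shows that $\lambda_j-BT\lambda_j$ is $\mathfrak b$-orthogonal to the bubbles, so it equals $\psi_j$. As $\norm{\lambda_j}_2^2=1/3$, Lemma~\ref{lem:smoothing} gives
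\[
\modulus{\psi_j-\lambda_j}\le\frac d{4\sqrt6}\le\frac{\lambda_j}{4\sqrt6}.
\]
Finally, $\mathfrak b(\psi_0,\psi_1)=\mathfrak b(\psi_0,\lambda_1)=-1+\langle T\lambda_0,\lambda_1\rangle\le-1+\frac1{12}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reaction}]
On an element $K$ the form $\mathfrak a$ transforms into $h_K^{-1}\mathfrak b$, with $q(s)=q_K(s):=h_K^2c(a_K+h_Ks)\le1/4$. For $0<i<N$ let $\Psi_i\in V$ be equal to $\psi_1$ on the element to the left of $x_i$, to $\psi_0$ on the element to its right, and to $0$ elsewhere. These functions span the $\mathfrak a$-orthogonal complement of all bubbles.

By Proposition~\ref{prop:perturbed} we have $\Psi_i\ge0$, and the positive definite matrix $(\mathfrak a(\Psi_i,\Psi_j))$ has non-positive entries off the diagonal. Its inverse $(g_{ij})$ is therefore entrywise non-negative. We obtain
\begin{equation}\label{eq:splitting-c}
G_V(x,y)=\sum_{i,j}g_{ij}\Psi_i(x)\Psi_j(y)+
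\begin{cases}h_KB^{q_K}_{p_K}(s,t)&\text{if }x,y\in K,\\0&\text{if no element contains both.}\end{cases}
\end{equation}
So only the squares $K\times K$ need attention.

Let $K=[x_{i-1},x_i]$. After reflecting the interval if necessary, we have $b_K\ge a_K$. Then $b_K\ge(1-h_K)/2\ge h_K/2$. Let $x_j$ be the first node with $l:=x_j-x_i\ge h_K/2$, so that $l\le h_K/2+h$. Let $v\in V$ be the tent function with support $[x_{i-1},x_j]$ and peak $v(x_i)=1$. Then
\[
h_K\,\mathfrak a(v,v)\le1+\frac{h_K}l+\frac13\norm c_\infty h_K(h_K+l)\le3+\frac5{24}=\frac{77}{24}.
\]
The Cauchy--Schwarz inequality gives $1=v(x_i)^2\le G_V(x_i,x_i)\,\mathfrak a(v,v)$. Hence $g_{ii}=G_V(x_i,x_i)\ge\frac{24}{77}h_K$.

In the sum in \eqref{eq:splitting-c} we now keep only the term with $g_{ii}$. Since $\omega^2>4/5$, Proposition~\ref{prop:perturbed} yields
\[
G_V(x,y)\ge\Big(\frac{24}{77}\cdot\frac45-\frac9{40}\Big)h_K\,st\ge0\qquad\text{on }K\times K.\qedhere
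\]
\end{proof}

\section{Examples and applications}\label{sec:applications}

Throughout this section $c=0$.

\subsection{Monotone stiffness matrices}

Choose on each element $p_K+1$ distinct points, including its end points. Let $y_1,\dots,y_n$ be those of the chosen points that lie in $(0,1)$, and let $S$ be the stiffness matrix for the associated Lagrange basis of $V$.

\begin{corollary}
If $h\le9/10$, then $S^{-1}$ is entrywise non-negative, for all degrees and all choices of the points. If $h<9/10$, all entries of $S^{-1}$ are positive.
\end{corollary}

\begin{proof}
We have $(S^{-1})_{ij}=G_V(y_i,y_j)$. Apply Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:criterion}.
\end{proof}

The Gauss--Lobatto spectral element method has the same stiffness matrix, because its quadrature is exact for $u'v'$. Its mass matrix is diagonal with positive entries. So this method is monotone in every order on meshes with $h\le9/10$.

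\subsection{Mixed boundary conditions}

Replace the boundary conditions in \eqref{eq:bvp} by $u(0)=0$ and $u'(1)=0$, as in \cite{VSmixed}. The Green's function is then $\min\{x,y\}$. Its bilinear interpolant $\Glin$ equals $a_K+h_Kst$ on $K\times K$, and the bubbles contribute $h_KB_{p_K}$ as before. So Theorem~\ref{thm:main}(a) gives
\[
G_V\ge\tfrac9{10}\,\Glin
\]
on every mesh and for all degrees. In other words, for $f\ge0$ the higher order solution is everywhere at least nine tenths of the piecewise linear one.

\subsection{Piecewise constant diffusion}

Consider $-(ku')'=f$ with Dirichlet conditions, where $k$ has a constant value $k_K>0$ on each element. This problem is treated in \cite{VScoeff}. The substitution $\tilde x=\int_0^xk^{-1}\big/\int_0^1k^{-1}$ is affine on each element, and it turns the problem into that of Setting~\ref{sett} with a load of the same sign. By Theorem~\ref{thm:main}, the discrete maximum principle thus holds for all degrees if
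\[
\max_K\frac{h_K}{k_K}\le\frac9{10}\sum_K\frac{h_K}{k_K}.
\]
Theorem~\ref{thm:weak} carries over without any condition on the mesh.

\end{document}
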